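\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Res}{\mathsf{Res}}
\newcommand{\ER}{\mathsf{ER}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\RAT}{\mathsf{RAT}}
\newcommand{\SBC}{\mathsf{SBC}}
\newcommand{\GER}{\mathsf{GER}}
\newcommand{\SPR}{\mathsf{SPR}}
\newcommand{\PHP}{\mathrm{PHP}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\lneg}[1]{\overline{#1}}

\title{Exponential separations by guarding every variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
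  The proof systems $\RAT^-$, $\GER^-$, and $\SBC^-$ strengthen resolution
  with rules that preserve satisfiability but introduce no new variables.
  Yolcu and Heule proved that each of $\RAT^-$ and $\GER^-$ is exponentially
  separated from the other, and that $\SBC^-$ is exponentially separated from both.
  Yolcu later proved the two remaining separations.
  These arguments add guarded extension variables to a formula
  that is already known to be hard for one of the three systems.

  We give a simpler proof that needs no such formula.
  When the guards are placed on \emph{all} the variables,
  the system to be defeated becomes no stronger than resolution.
  Any separation of extended resolution from resolution
  therefore yields all six separations.
  In particular, the incomparability of $\RAT^-$ and $\GER^-$
  follows in about a page from the classical bounds of Cook and Haken
  for the pigeonhole principle.
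\end{abstract}

\section{Introduction}

\subsection{Redundancy without new variables}

A clause that is not implied by a formula can sometimes be added to it
without affecting satisfiability. Blocked clauses are the basic example.
Adding them to resolution gives the proof system $\BC$,
which has three well-studied generalizations.
Resolution asymmetric tautologies ($\RAT$) bring unit propagation into the blocking test,
set-blocked clauses ($\SBC$) block on several literals at once,
and generalized extended resolution ($\GER$) may set input clauses aside for a while.
All of these systems contain extended resolution ($\ER$).
They differ once proofs are confined to the variables of the input,
a restriction indicated by the superscript ``$-$''.

In these systems, enlarging a formula can invalidate an inference.
This is usually an obstacle to proving lower bounds. We use it as the source of them:
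a few harmless clauses suffice to disable a redundancy rule everywhere in a formula.

\subsection{Related work}

\subsubsection{Proof complexity}

Kullmann~\cite{Kul99} introduced $\GER$ and showed that the pigeonhole principle
remains hard for resolution after all of its blocked clauses are added,
and that it is hard for $\GER^-$.
Buss and Thapen~\cite{BT21} showed that the bit pigeonhole principle is hard for $\RAT^-$
but easy for the stronger system $\SPR^-$, and hence for $\ER$.
They also observed that $\BC^-$ can follow an $\ER$ proof
if the input is padded with the extension variables.

The closest work to ours is that of Yolcu and Heule~\cite{YH23}.
They supply the extension variables inside \emph{guard clauses}
that only one of two systems can get past.
For the other system, they reduce the padded formula to the original one
and then apply the lower bound of Kullmann or that of Buss and Thapen.
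This proves that $\RAT^-$ and $\GER^-$ are incomparable
and separates $\SBC^-$ from $\RAT^-$.
They separate $\SBC^-$ from $\GER^-$ by a further upper bound for the pigeonhole principle.
Yolcu~\cite{Yol24} proved an $\SBC^-$ lower bound for the bit pigeonhole principle
and combined it with guards to separate $\RAT^-$ and $\GER^-$ from $\SBC^-$.
More recently, Bonacina, Bonet, Kolokolova, and Lauria~\cite{BBKL26}
found short $\SBC^-$ proofs of several other principles,
and Chi~\cite{Chi26} showed that even substitution redundancy
is equivalent to blocked clause addition when arbitrary deletion is allowed.

\subsubsection{SAT solving}

The $\RAT$ rule was introduced to describe the simplifications
performed by SAT solvers~\cite{JHB12},
and it underlies the standard format for certifying their answers.
Set-blocked clauses~\cite{KSTB18} come from the same line of research.
The variants without new variables are of interest there
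because they spare a solver the choice of which definitions to introduce.

\subsection{Results}

Our main contribution is a simpler proof of the following theorem.

\begin{theorem}[Yolcu and Heule~\cite{YH23}]\label{thm:main}
  There are sequences $(\Gamma_n)_{n\ge1}$ and $(\Delta_n)_{n\ge1}$
  of unsatisfiable CNFs of size $n^{O(1)}$ such that
  \begin{align*}
    \size_{\RAT^-}(\Gamma_n) &= n^{O(1)}, & \size_{\GER^-}(\Gamma_n) &= 2^{\Omega(n)},\\
    \size_{\GER^-}(\Delta_n) &= n^{O(1)}, & \size_{\RAT^-}(\Delta_n) &= 2^{\Omega(n)}.
  \end{align*}
\end{theorem}

We use the same two guards as Yolcu and Heule,
but we put them on the original variables as well as on the extension variables.
Each lower bound then reduces to one observation.
\begin{itemize}
\item If every clause of an unsatisfiable formula is weakened by every literal,
  then no clause at all is blocked. So $\GER^-$ is just resolution.
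\item If every variable is given an equivalent copy,
  then every RAT follows by unit propagation.
  So $\RAT^-$ is just resolution, up to a factor linear in the number of variables.
\end{itemize}
The guards themselves are due to Yolcu and Heule, as are, in essence,
the upper bounds in Lemmas~\ref{lem:RAT-easy}, \ref{lem:GER-easy}, and~\ref{lem:SBC-easy}.
Their proofs also contain versions of both observations for the added variables.
What is new is that guarding every variable leaves nothing else to prove.
We need neither Kullmann's lower bound nor that of Buss and Thapen,
and we do not need the bit pigeonhole principle, its $\SPR^-$ proofs,
or the simulation of $\SPR^-$ by $\ER$.

The only remaining ingredient is that $\ER$ is exponentially separated from resolution.
This cannot be avoided, since Theorem~\ref{thm:main} implies it
($\ER$ simulates $\GER$~\cite{Kul99}, and $\RAT^-$ contains resolution).
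Appendix~\ref{sec:php} includes the classical proofs, so the argument is self-contained.

The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:main}.
Sections~\ref{sec:SBC-easy} and~\ref{sec:SBC-hard} use the same idea
to bring in $\SBC^-$, and they give the following general statement.

\begin{theorem}\label{thm:general}
  Let $\Gamma$ be a CNF with an $\ER$ proof of size $s$,
  and let $V$ consist of the variables of $\Gamma$ and of the extension clauses.
  For each $P \in \{\RAT^-, \GER^-, \SBC^-\}$ there is a CNF $\Delta$,
  of size polynomial in $|\Gamma|$ and $|V|$, such that
  \[
    \size_P(\Delta) \le 3s
    \qquad\text{and}\qquad
    \size_Q(\Delta) \ge \frac{\size_\Res(\Gamma)}{3|V|+1}
  \]
  for both systems $Q \in \{\RAT^-, \GER^-, \SBC^-\} \setminus \{P\}$.
\end{theorem}

\begin{corollary}\label{cor:all}
  For each of $\RAT^-$, $\GER^-$, and $\SBC^-$, some sequence of CNFs
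  has proofs of size $n^{O(1)}$ in that system
  and requires size $2^{\Omega(n)}$ in both of the others.
\end{corollary}

The corollary contains all six separations from~\cite{YH23,Yol24}.
Table~\ref{tab:formulas} lists the formulas.

\begin{table}[ht]
  \centering
  \begin{tabular}{llll}
    \toprule
    Formula & Clauses added to $\Gamma$ & Easy for & Hard for \\
    \midrule
    $\Gamma^+$ & weakenings by one literal & $\RAT^-$ & $\GER^-$, $\SBC^-$ \\
    $\Gamma \cup E$ & one copy of each variable & $\GER^-$ & $\RAT^-$ \\
    $\Gamma \cup T$ & two copies of each variable & $\SBC^-$ & $\RAT^-$, $\GER^-$ \\
    $\Gamma \cup E^+$ & $E$ and its weakenings & $\GER^-$ & $\RAT^-$, $\SBC^-$ \\
    \bottomrule
  \end{tabular}
  \caption{The constructions, for $\Gamma$ easy for $\ER$ and hard for resolution.
    Theorem~\ref{thm:main} uses only the first two.}
  \label{tab:formulas}
\end{table}

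\subsection{Open questions}

Like the guarded formulas of~\cite{YH23}, ours are artificial.
They do not replace the bounds of~\cite{Kul99,BT21,YH23,Yol24}
as statements about the unpadded pigeonhole principles.
They do suggest a way to approach stronger systems such as $\SPR^-$,
for which we know of no superpolynomial lower bound.

\begin{question}
  Can every unsatisfiable CNF $\Gamma$ be padded, with polynomial overhead,
  so that $\SPR^-$ proofs of the result are at most polynomially shorter
  than resolution proofs of $\Gamma$?
\end{question}

\section{Preliminaries}

\subsection{Propositional logic}

We follow the notation of~\cite{BT21,YH23}.
The negation of a literal $p$ is $\lneg p$,
and $\lneg L = \{\lneg p \mid p \in L\}$ for a set $L$ of literals.
Such a set is \emph{tautological} if it contains a literal and its negation.
A \emph{clause} is a nontautological set of literals, read as a disjunction,
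and a \emph{CNF} is a finite set of clauses.
The empty clause is $\bot$, and $\var(\Gamma)$ is the set of variables of $\Gamma$.
A literal or clause is \emph{over} $V$ if its variables lie in $V$.
We regard a partial assignment as the set of literals it makes true,
so it satisfies a clause exactly when it intersects that clause.

\subsection{Resolution}

A \emph{resolution derivation} starts with a CNF and adds one clause at each step.
The new clause is either the \emph{resolvent} $A \lor B$
of two available clauses $A \lor x$ and $B \lor \lneg x$,
or a \emph{weakening} (a superset) of an available clause.
A derivation of $\bot$ from $\Gamma$ is a \emph{proof} of $\Gamma$.
Its size is the number of steps.
For any proof system $P$, we write $\size_P(\Gamma)$ for the least size of a $P$-proof of $\Gamma$.

\emph{Unit propagation} extends a partial assignment as follows:
whenever a clause has one unassigned literal and all its other literals are false,
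that literal is made true. A \emph{conflict} is a falsified clause.
We write $\Gamma \vdash_1 L$ if $L$ is tautological
or if unit propagation on $\Gamma$, started from $\lneg L$, reaches a conflict.

We use two textbook facts about resolution. The first goes back to Chang~\cite{Cha70}.

\begin{lemma}\label{lem:rup}
  If $C$ is a clause and $\Gamma \vdash_1 C$, then $C$ has a resolution derivation
  from $\Gamma$ with at most $|\var(\Gamma)| + 1$ steps.
\end{lemma}
\begin{proof}
  Start with the falsified clause and undo the propagations in reverse order.
  When undoing a literal $p$ such that $\lneg p$ is in the current clause,
  resolve with the clause that propagated $p$.
  The current clause is always falsified by what remains of the assignment,
  so at the end it is a subset of $C$. One weakening gives $C$.
\end{proof}

The second says that identifying variables and strengthening clauses
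do not make a formula harder.
A map $\sigma$ from variables to variables acts on literals and sets of literals in the obvious way.

\begin{lemma}\label{lem:subst}
  Suppose that, for every $D \in \Delta$, the set $\sigma(D)$ is tautological
  or contains a clause of $\Gamma$.
  Then $\size_\Res(\Gamma) \le \size_\Res(\Delta)$.
\end{lemma}
\begin{proof}
  We go through a proof of $\Delta$ and build a derivation from $\Gamma$,
  ensuring for each clause $C$ that $\sigma(C)$ is tautological
  or contains an available clause. Weakening steps need no action.
  Let $C$ be the resolvent of $A \lor x$ and $B \lor \lneg x$,
  with $\sigma(C)$ nontautological, and let $y = \sigma(x)$.
  If $\sigma(C)$ contains $y$ or $\lneg y$,
  then it contains the image of a premise, and we are done.
  Otherwise the images of both premises are nontautological, so each contains an available clause.
  One of these two clauses, or else their resolvent on $y$, is contained in $\sigma(C)$.
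  Each step thus costs at most one step, and taking $C = \bot$ finishes the proof.
\end{proof}

The proof just constructed has no weakening steps.
Taking $\Delta = \Gamma$ and $\sigma$ to be the identity,
we may therefore assume that a resolution proof uses only the variables of its input.

\begin{definition}
  An \emph{extension} for $\Gamma$ is a CNF $\Lambda = \lambda_1 \cup \dots \cup \lambda_t$ with
  \[
    \lambda_i = \{\lneg{x_i} \lor p_i,\ \ \lneg{x_i} \lor q_i,\ \ x_i \lor \lneg{p_i} \lor \lneg{q_i}\},
  \]
  where the variable $x_i$ does not occur in $\Gamma$, in $\lambda_1, \dots, \lambda_{i-1}$,
  or in the literals $p_i, q_i$. (The third member is dropped if it is tautological.)
  An \emph{$\ER$ proof} of $\Gamma$ is a pair $(\Lambda, \Pi)$
  in which $\Pi$ is a resolution proof of $\Gamma \cup \Lambda$.
  Its size is $|\Lambda| + |\Pi|$.
\end{definition}

The \emph{pigeonhole principle} $\PHP_n$ has the pigeon axioms
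$p_{i,1} \lor \dots \lor p_{i,n}$ and the hole axioms $\lneg{p_{i,k}} \lor \lneg{p_{j,k}}$,
where $i \ne j$ range over $[n+1] = \{1, \dots, n+1\}$ and $k$ ranges over $[n]$.

\begin{theorem}[Cook~\cite{Coo76}; Haken~\cite{Hak85}]\label{thm:php}
  $\size_\ER(\PHP_n) = O(n^4)$ and $\size_\Res(\PHP_n) = 2^{\Omega(n)}$.
\end{theorem}

\section{Inference rules}

\begin{definition}[\cite{Kul99,JHB12,KSTB18}]
  Let $C$ be a clause and $\Delta$ a CNF. With respect to $\Delta$, the clause $C$ is
  \begin{itemize}
  \item \emph{blocked} for $p \in C$ if $(C \setminus \{p\}) \cup (D \setminus \{\lneg p\})$
    is tautological whenever $\lneg p \in D \in \Delta$;
  \item a \emph{RAT} for $p \in C$ if
    $\Delta \vdash_1 (C \setminus \{p\}) \cup (D \setminus \{\lneg p\})$
    whenever $\lneg p \in D \in \Delta$;
  \item an \emph{SBC} for a nonempty $L \subseteq C$ if
    $(C \setminus L) \cup (D \setminus \lneg L)$ is tautological
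    whenever $D \in \Delta$ intersects $\lneg L$ but not $L$.
  \end{itemize}
\end{definition}

A $\RAT$ proof is a resolution proof in which a step may also add
a RAT with respect to the current CNF.\footnote{Some authors, including~\cite{BT21},
  keep $p$ on the right of $\vdash_1$ in the definition of a RAT.
  Our proofs work for that version too.}
An $\SBC$ proof is defined in the same way.
For $\GER$ we follow~\cite{Yol24} in taking Kullmann's characterization
of blocked extensions~\cite[Lemma~6.5]{Kul99} as the definition.
It is equivalent to the definition by kernels used in~\cite{YH23}.

\begin{definition}
  A CNF $\Omega$ disjoint from $\Delta$ is a \emph{blocked extension} for $\Delta$
  if, for some $\Delta_0 \subseteq \Delta$, the clauses of $\Omega \cup (\Delta \setminus \Delta_0)$
  can be listed so that each is blocked with respect to $\Delta_0$ together with its predecessors.
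  A \emph{$\GER$ proof} of $\Delta$ consists of such an $\Omega$
  and a resolution proof $\Pi$ of $\Delta \cup \Omega$. Its size is $|\Omega| + |\Pi|$.
\end{definition}

In $\RAT^-$, $\SBC^-$, and $\GER^-$, every clause in a proof of $\Delta$ must be over $\var(\Delta)$.

\subsection{Useful facts}\label{sec:facts}

Two properties can be read off the definitions.
First, a clause that is blocked (or an SBC) with respect to a CNF
remains so with respect to every subset of that CNF.
Moreover, whether $C$ is blocked does not depend on whether $C$ itself is present.

Second, extension clauses are blocked~\cite{Kul99}.
List an extension $\Lambda$ for $\Gamma$ in the order $\lambda_1, \dots, \lambda_t$,
and call the literal of $x_i$ in a clause of $\lambda_i$ its \emph{pivot}.
The negation of this pivot does not occur in $\Gamma$ or in $\lambda_1, \dots, \lambda_{i-1}$,
and any two clauses of $\lambda_i$ with opposite pivots clash on $p_i$ or $q_i$.
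So each clause of $\Lambda$ is blocked for its pivot
with respect to $\Gamma$ and the clauses before it.

\section{Incomparability of \texorpdfstring{$\RAT^-$ and $\GER^-$}{RAT- and GER-}}\label{sec:main}

For the rest of the paper, fix an unsatisfiable CNF $\Gamma$
and an $\ER$ proof $(\Lambda, \Pi)$ of it. Let
\[
  V = \var(\Gamma \cup \Lambda), \qquad s = |\Lambda| + |\Pi|, \qquad R = \size_\Res(\Gamma).
\]
We assume that $\Pi$ uses only the variables in $V$.
Every formula below contains $\Gamma$ and mentions all of $V$,
so a system that can add $\Lambda$ can finish with $\Pi$.

\subsection{Exponential separation of \texorpdfstring{$\RAT^-$ from $\GER^-$}{RAT- from GER-}}

For a CNF $\Delta$, let
\[
  \Delta^+ = \Delta \cup \{p \lor D \mid D \in \Delta,\ p \text{ is a literal over } V,\ \lneg p \notin D\}.
\]
The first formula is $\Gamma^+$. Its set of variables is $V$.

\begin{lemma}\label{lem:RAT-easy}
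  $\size_{\RAT^-}(\Gamma^+) \le s$.
\end{lemma}
\begin{proof}
  Add the clauses of $\Lambda$ in order. Each is a RAT for its pivot $p$.
  Indeed, the tests against earlier clauses of $\Lambda$ give tautological sets.
  Since the variable of $p$ is not in $\Gamma$,
  any other clause containing $\lneg p$ is $\lneg p \lor D$ for some $D \in \Gamma$.
  That test succeeds because $D$ itself is in the current CNF.
\end{proof}

\begin{lemma}\label{lem:GER-hard}
  $\size_{\GER^-}(\Gamma^+) \ge R$.
\end{lemma}
\begin{proof}
  We claim that no clause over $V$ is blocked with respect to $\Gamma^+$.
  Suppose that $C$ is blocked for $p$,
  and consider the assignment $\tau = \{p\} \cup \lneg{C \setminus \{p\}}$.
  Let $D \in \Gamma$. If $p \in D$, then $\tau$ satisfies $D$.
  Otherwise $\lneg p \lor D \in \Gamma^+$,
  so $C \setminus \{p\}$ contains the negation of a literal of $D$, and again $\tau$ satisfies $D$.
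  Thus $\tau$ satisfies $\Gamma$, a contradiction.

  If a $\GER^-$ proof of $\Gamma^+$ had a nonempty blocked extension,
  the last clause of its list would be blocked with respect to $\Gamma^+$.
  So every $\GER^-$ proof of $\Gamma^+$ is a resolution proof.
  Each clause of $\Gamma^+$ contains a clause of $\Gamma$,
  and Lemma~\ref{lem:subst}, with $\sigma$ the identity, gives the bound.
\end{proof}

\subsection{Exponential separation of \texorpdfstring{$\GER^-$ from $\RAT^-$}{GER- from RAT-}}

Take a fresh variable $v'$ for each $v \in V$,
and for a literal $p$ over $V$ let $p'$ be the corresponding primed literal. Let
\[
  E = \{\lneg v \lor v',\ \ v \lor \lneg{v'} \mid v \in V\}.
\]
The second formula is $\Gamma \cup E$.
From now on, $\sigma$ is the map that erases primes.

\begin{lemma}\label{lem:GER-easy}
  $\size_{\GER^-}(\Gamma \cup E) \le s$.
\end{lemma}
\begin{proof}
  Take $\Delta_0 = \Gamma$, and list $\Lambda$ in order, followed by $E$.
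  The clauses of $\Lambda$ are blocked for their pivots.
  A clause $\lneg p \lor p'$ of $E$ is blocked for $p'$,
  since the only clause containing $\lneg{p'}$ is $p \lor \lneg{p'}$.
  So $\Lambda$ is a blocked extension for $\Gamma \cup E$.
\end{proof}

Call a CNF $\Delta$ \emph{paired} if for every literal $p$ over $\var(\Delta)$
there is a literal $q$ of another variable such that
both $\lneg p \lor q$ and $p \lor \lneg q$ are in $\Delta$.

\begin{lemma}\label{lem:RAT-hard}
  If $\Delta$ is paired, then $\size_\Res(\Delta) \le (|\var(\Delta)| + 1) \cdot \size_{\RAT^-}(\Delta)$.
  In particular, $\size_{\RAT^-}(\Gamma \cup E) \ge R/(2|V|+1)$.
\end{lemma}
\begin{proof}
  Suppose that a $\RAT^-$ proof of $\Delta$ adds a clause $C$ as a RAT for $p$
  with respect to the current CNF $\Psi \supseteq \Delta$. Let $q$ be paired with $p$.
  The test against $\lneg p \lor q$ says that $\Psi \vdash_1 (C \setminus \{p\}) \cup \{q\}$.
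  Starting from $\lneg C$, the clause $p \lor \lneg q$ either is falsified or makes $q$ false.
  Hence $\Psi \vdash_1 C$.
  Replacing each RAT step by the derivation from Lemma~\ref{lem:rup} proves the first claim.

  The CNF $\Gamma \cup E$ is paired and has $2|V|$ variables.
  The map $\sigma$ fixes $\Gamma$ and makes every clause of $E$ tautological,
  so $\size_\Res(\Gamma \cup E) \ge R$ by Lemma~\ref{lem:subst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\Gamma = \PHP_n$ with Cook's proof.
  By Theorem~\ref{thm:php}, we have $s, |V| = n^{O(1)}$ and $R = 2^{\Omega(n)}$.
  Let $\Gamma_n = \Gamma^+$ and $\Delta_n = \Gamma \cup E$, both of size $n^{O(1)}$.
  Lemmas~\ref{lem:RAT-easy}--\ref{lem:RAT-hard} give the four bounds.
\end{proof}

\section{Exponential separation of \texorpdfstring{$\SBC^-$ from $\RAT^-$ and $\GER^-$}{SBC- from RAT- and GER-}}
\label{sec:SBC-easy}

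One copy of each variable stops $\RAT^-$. A second copy stops $\GER^-$ as well.
For a literal $p$ over $V$, call $\{p, p', p''\}$ its \emph{class}, and let
\[
  T = \{\lneg a \lor b \mid a \text{ and } b \text{ are distinct literals in the same class}\}.
\]

\begin{lemma}\label{lem:SBC-easy}
  $\size_{\SBC^-}(\Gamma \cup T) \le 3s$.
\end{lemma}
\begin{proof}
  For $C \in \Lambda$ with pivot $p$, let $C^* = C \lor p' \lor p''$.
  Add all the clauses $C^*$ in the order of $\Lambda$.
  We check that $C^*$ is an SBC for $L = \{p, p', p''\}$.
  No clause of $\Gamma$ intersects $\lneg L$,
  and every clause of $T$ that intersects $\lneg L$ also intersects $L$.
  If an earlier clause $D^*$ intersects $\lneg L$, then $D$ has pivot $\lneg p$, and
  \[
    (C^* \setminus L) \cup (D^* \setminus \lneg L) = (C \setminus \{p\}) \cup (D \setminus \{\lneg p\})
  \]
  is tautological. Once all the clauses $C^*$ are present,
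  resolve each with $\lneg{p'} \lor p$ and $\lneg{p''} \lor p$ to obtain $C$.
  This derives $\Lambda$ in $3|\Lambda|$ steps.
\end{proof}

\begin{lemma}\label{lem:triple-hard}
  $\size_{\RAT^-}(\Gamma \cup T) \ge R/(3|V|+1)$ and $\size_{\GER^-}(\Gamma \cup T) \ge R$.
\end{lemma}
\begin{proof}
  The CNF $\Gamma \cup T$ is paired, and $\sigma$ makes every clause of $T$ tautological.
  Lemmas~\ref{lem:RAT-hard} and~\ref{lem:subst} give the first bound.

  For the second, let $\{a, b, c\}$ be a class and let $C$ be blocked for $a$ with respect to $T$.
  The tests against $\lneg a \lor b$ and $\lneg a \lor c$ force $\lneg b, \lneg c \in C$.
  So $|C| \ge 3$ and $\sigma(C)$ is tautological.
  Now consider a $\GER^-$ proof of $\Gamma \cup T$ with blocked extension $\Omega$.
  Its list contains no clause of $T$, because the last such clause
  would be blocked with respect to $T$ and have only two literals.
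  Hence $T \subseteq \Delta_0$, and every clause of $\Omega$ is blocked with respect to $T$.
  Thus $\sigma$ makes all of $T \cup \Omega$ tautological,
  and $\size_\Res(\Gamma \cup T \cup \Omega) \ge R$ by Lemma~\ref{lem:subst}.
\end{proof}

\section{Exponential separation of \texorpdfstring{$\RAT^-$ and $\GER^-$ from $\SBC^-$}{RAT- and GER- from SBC-}}
\label{sec:SBC-hard}

Let $C$ be an SBC for $L$, and let $\tau = L \cup \lneg{C \setminus L}$.
The definition of an SBC says that $\tau$ satisfies every clause of the CNF that intersects $\lneg L$.
The argument of Lemma~\ref{lem:GER-hard} therefore extends to SBCs.

\begin{lemma}\label{lem:witness}
  If $C$ is an SBC for $L$ with respect to $\Delta^+$,
  and $L$ contains a literal $p$ over $V$, then $\tau$ satisfies $\Delta$.
\end{lemma}
\begin{proof}
  Let $D \in \Delta$. If $p \in D$, then $\tau$ satisfies $D$.
  Otherwise $\lneg p \lor D$ is in $\Delta^+$ and intersects $\lneg L$.
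  So $\tau$ satisfies it, necessarily through a literal of $D$.
\end{proof}

\begin{lemma}\label{lem:plus-SBC}
  $\size_{\SBC^-}(\Gamma^+) \ge R$.
\end{lemma}
\begin{proof}
  As $\Gamma$ is unsatisfiable, Lemma~\ref{lem:witness} shows that no clause over $V$
  is an SBC with respect to $\Gamma^+$ or any superset of it.
  So an $\SBC^-$ proof of $\Gamma^+$ is a resolution proof, and Lemma~\ref{lem:subst} applies.
\end{proof}

The last formula combines the two guards of Section~\ref{sec:main}.

\begin{lemma}\label{lem:combined}
  For $\Delta = \Gamma \cup E^+$, we have
  \[
    \size_{\GER^-}(\Delta) \le s, \qquad
    \size_{\RAT^-}(\Delta) \ge R/(2|V|+1), \qquad
    \size_{\SBC^-}(\Delta) \ge R.
  \]
\end{lemma}
\begin{proof}
  Each clause of $E^+$ contains exactly one primed literal $p'$, and it also contains $\lneg p$.
  It is therefore blocked for $p'$ with respect to $\Gamma \cup \Lambda \cup E^+$,
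  and the first bound follows as in Lemma~\ref{lem:GER-easy}.
  Since $\sigma$ makes $E^+$ tautological, $\size_\Res(\Delta) \ge R$.
  Since $\Delta$ is paired, Lemma~\ref{lem:RAT-hard} gives the second bound.

  For the third, it suffices to show that every clause $C$ over $\var(\Delta)$
  that is an SBC for some $L$ with respect to $\Delta$ is a weakening of a clause of $\Delta$.
  \begin{description}
  \item[Case 1] (\textit{$L$ contains a literal over $V$.})
    By Lemma~\ref{lem:witness}, $\tau$ satisfies $E$, so it assigns every $v \in V$.
    The assignment $\lneg C$ has the same domain as $\tau$.
    It must therefore falsify some $D \in \Gamma$, which means that $D \subseteq C$.
  \item[Case 2] (\textit{$L$ contains only primed literals.})
    Let $p' \in L$. The clause $p \lor \lneg{p'}$ intersects $\lneg L$, so $p \in \tau$.
    Since $p \notin L$, we have $\lneg p \in C$.
    Thus $C$ contains the clause $\lneg p \lor p'$ of $E$. \qedhere
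  \end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:all}]
  For $P = \RAT^-$, use $\Gamma^+$ with
  Lemmas~\ref{lem:RAT-easy}, \ref{lem:GER-hard}, and~\ref{lem:plus-SBC}.
  For $P = \SBC^-$, use $\Gamma \cup T$ with Lemmas~\ref{lem:SBC-easy} and~\ref{lem:triple-hard}.
  For $P = \GER^-$, use $\Gamma \cup E^+$ with Lemma~\ref{lem:combined}.
  The corollary is the case $\Gamma = \PHP_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP96}
P.~Beame and T.~Pitassi.
Simplified and improved resolution lower bounds.
In \emph{FOCS}, pages 274--282, 1996.

\bibitem{BBKL26}
I.~Bonacina, M.~L. Bonet, A.~Kolokolova, and M.~Lauria.
Conditional autarkies: Hard formulas made easy.
In \emph{SAT}, pages 8:1--8:18, 2026.

\bibitem{BT21}
S.~Buss and N.~Thapen.
DRAT and propagation redundancy proofs without new variables.
\emph{Logical Methods in Computer Science}, 17(2):12:1--12:31, 2021.

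\bibitem{Cha70}
C.~L. Chang.
The unit proof and the input proof in theorem proving.
\emph{Journal of the ACM}, 17(4):698--707, 1970.

\bibitem{Chi26}
S.~Chi.
Polynomial equivalence of DRAT and deletion substitution redundancy without new variables.
arXiv:2612.13640, 2026.

\bibitem{Coo76}
S.~A. Cook.
A short proof of the pigeon hole principle using extended resolution.
\emph{SIGACT News}, 8(4):28--32, 1976.

\bibitem{Hak85}
A.~Haken.
The intractability of resolution.
\emph{Theoretical Computer Science}, 39:297--308, 1985.

\bibitem{JHB12}
M.~J\"arvisalo, M.~J.~H. Heule, and A.~Biere.
Inprocessing rules.
In \emph{IJCAR}, pages 355--370, 2012.

\bibitem{KSTB18}
B.~Kiesl, M.~Seidl, H.~Tompits, and A.~Biere.
Local redundancy in SAT: Generalizations of blocked clauses.
\emph{Logical Methods in Computer Science}, 14(4:3):1--23, 2018.

\bibitem{Kul99}
O.~Kullmann.
On a generalization of extended resolution.
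\emph{Discrete Applied Mathematics}, 96--97:149--176, 1999.

\bibitem{Yol24}
E.~Yolcu.
Lower bounds for set-blocked clauses proofs.
In \emph{STACS}, 2024. arXiv:2401.11266.

\bibitem{YH23}
E.~Yolcu and M.~J.~H. Heule.
Exponential separations using guarded extension variables.
In \emph{ITCS}, 2023. arXiv:2211.12456.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:php}}\label{sec:php}

Nothing in this appendix is new. The upper bound is Cook's~\cite{Coo76},
and the lower bound follows Beame and Pitassi's simplification~\cite{BP96} of Haken's argument.

\begin{proof}[Proof of the upper bound]
  As $\PHP_1$ has a proof of size $2$, it suffices to derive a copy of $\PHP_{n-1}$
  from $\PHP_n$ in $O(n^3)$ steps.
  For $i \in [n]$ and $k \in [n-1]$, use two extension variables to define a literal
  \[
    q_{i,k} \leftrightarrow p_{i,k} \lor (p_{i,n} \land p_{n+1,k}).
  \]
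  If $q_{i,k}$ and $q_{j,k}$ both hold for $i \ne j$,
  then two of the pigeons $i$, $j$, $n+1$ share hole $k$ or hole $n$.
  So $\lneg{q_{i,k}} \lor \lneg{q_{j,k}}$ is implied by $O(1)$ available clauses
  on $O(1)$ variables, and it has a derivation of size $O(1)$.
  The same is true of $\lneg{p_{i,k}} \lor q_{i,k}$
  and $\lneg{p_{n+1,k}} \lor \lneg{p_{i,n}} \lor q_{i,k}$.

  Let $Q_i = q_{i,1} \lor \dots \lor q_{i,n-1}$.
  Resolving the axiom for pigeon $i$ with the clauses $\lneg{p_{i,k}} \lor q_{i,k}$
  gives $Q_i \lor p_{i,n}$.
  Resolving the axiom for pigeon $n+1$ with the clauses
  $\lneg{p_{n+1,k}} \lor \lneg{p_{i,n}} \lor q_{i,k}$
  and with $\lneg{p_{n+1,n}} \lor \lneg{p_{i,n}}$ gives $Q_i \lor \lneg{p_{i,n}}$.
  One more step gives $Q_i$.
\end{proof}

\begin{proof}[Proof of the lower bound]
  Let $n \ge 3$, and fix a resolution proof of $\PHP_n$ with $N$ steps.
  A matching $M \subseteq [n+1] \times [n]$ is \emph{full} if it covers every hole,
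  in which case it omits exactly one pigeon.
  View $M$ as the total assignment that makes $p_{i,k}$ true exactly when $(i,k) \in M$.
  A full matching satisfies a clause $C$ if and only if it intersects
  \[
    S(C) = \{(i,k) \mid p_{i,k} \in C, \text{ or } \lneg{p_{j,k}} \in C \text{ for some } j \ne i\}.
  \]
  Given a matching $\rho$, call a pigeon or hole \emph{free} if $\rho$ does not cover it,
  and call a pair free if both of its members are.
  A derived clause $C$ is \emph{$\rho$-wide} if $S(C)$ is disjoint from $\rho$
  and contains at least $(n+1)^2/18$ free pairs.

  Start from $\rho = \varnothing$.
  By averaging, some free pair lies in $S(C)$ for at least a $1/18$ fraction of the $\rho$-wide clauses.
  Adding it to $\rho$ eliminates these clauses and creates no new wide ones.
  After $\lfloor n/2 \rfloor$ rounds,
  at most $N (17/18)^{\lfloor n/2 \rfloor}$ clauses are $\rho$-wide.
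  We show that at least one is, which gives $N \ge (18/17)^{\lfloor n/2 \rfloor}$.

  Let $m$ be the number of free pigeons, so $m \ge 3$ and $m \ge (n+1)/2$.
  Let $I(C)$ be the set of pigeons omitted by full matchings that extend $\rho$ and falsify $C$.
  We have $|I(C)| \le 1$ for an axiom and $|I(\bot)| = m$.
  By soundness, the set $I(C)$ of a derived clause is contained in the union of those of its premises.
  So the first clause $C$ with $|I(C)| > m/3$ is a derived clause with $|I(C)| \le 2m/3$.
  Some full matching extending $\rho$ falsifies $C$, so $S(C)$ is disjoint from $\rho$.

  For $i \in I(C)$, fix a full matching $M \supseteq \rho$ that omits $i$ and falsifies $C$.
  For each free pigeon $j \notin I(C)$, let $k$ be its hole in $M$, and replace $(j,k)$ by $(i,k)$.
  The new matching extends $\rho$ and omits $j$, so it satisfies $C$.
  Hence the free pair $(i,k)$ is in $S(C)$. Different $j$ give different $k$,
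  so the number of free pairs in $S(C)$ is at least
  $|I(C)|\,(m - |I(C)|) \ge 2m^2/9 \ge (n+1)^2/18$. Thus $C$ is $\rho$-wide.
\end{proof}

\end{document}
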